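\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\code}{\mathcal D}

\title{Vertex Identifying Codes for the Infinite Hexagonal Grid\\ Have Density at Least $34/81$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $\code$ of vertices is an identifying code if the sets $N[v]\cap\code$ are nonempty and pairwise different. For the infinite hexagonal grid, Cranston and Yu showed that such a code has density at least $12/29$. This was raised to $5/12$ by Cukierman and Yu and, with a computer, to $23/55\approx0.418182$ by Stolee. The sparsest known code, due to Salo and T\"orm\"a, has density $53/126\approx0.420635$. We prove, without a computer, the lower bound $34/81\approx0.419753$.
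\end{abstract}

\section{Introduction}

An \emph{identifying code} in a graph $G$ is a set $\code\subseteq V(G)$ such that the sets $N[v]\cap\code$, for $v\in V(G)$, are nonempty and pairwise different. The notion is due to Karpovsky, Chakrabarty, and Levitin~\cite{KCL}, who used it to locate a faulty processor in a network. In an infinite grid one asks for the least density of such a code. The answer is $1/4$ for the triangular grid~\cite{KCL} and $7/20$ for the square grid~\cite{BL,CG}. For the hexagonal grid it is not known; see~\cite{Sa} for a recent account.

A counting argument gives the lower bound $2/5$ for the hexagonal grid~\cite{KCL}. It was improved to $16/39$ by Cohen, Honkala, Lobstein, and Z\'emor~\cite{CHLZ}, to $12/29$ by Cranston and Yu~\cite{CY}, and to $5/12$ by Cukierman and Yu~\cite{CuY}. Stolee~\cite{St} reached $23/55$ with discharging rules found by linear programming. The upper bound $3/7$ of~\cite{CHLZ} stood until Salo and T\"orm\"a~\cite{ST} found a code of density $53/126$.

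Theorem~\ref{main} below gives the lower bound $34/81$. This reduces the gap from $17/6930\approx0.00245$ to $1/1134\approx0.00088$. We do not determine the minimum, and several of our estimates have no room to spare.

The proof is by discharging. From~\cite{CY} we take the plan of accounting cluster by cluster, the distinction between open and closed 3-clusters, and the idea of rescuing needy 3-clusters. Faces were used to carry charge in~\cite{St}. We begin with an exact redistribution, which shows where the difficulty lies.

Fix an identifying code $\code$. Call its vertices \emph{black} and the others \emph{white}. A \emph{cluster} is a component of the black subgraph, and the \emph{degree} of a black vertex is its degree there. Every white vertex has a black neighbor. It is \emph{private} (to that neighbor) if it has just one, \emph{shared} if it has more, and a \emph{hub} if it has three. Black vertices of degree $0$, $1$, and $3$ are \emph{lone vertices}, \emph{leaves}, and \emph{branch vertices}. We use three consequences of the definition without comment: no cluster has exactly two vertices, a lone vertex has no private neighbor, and no vertex has two private neighbors. A leaf is \emph{normal} if it has a private neighbor, and \emph{loose} otherwise. A vertex of degree 2 is \emph{open} if it has a private neighbor, and \emph{closed} otherwise.

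We name faces by their cyclic sequences of colors, up to reflection:
\[
\begin{array}{lll}
\text{T-face: BWBWBW},&\text{O-face: BBBWBW},&\text{C-face: BBWBWW},\\
\text{F-face: BWWWWW},&\text{G-face: BBBWWW},&\text{H-face: BBWWWW}.
\end{array}
\]
A Q-face has at least four consecutive black vertices.

\begin{prop}\label{first}
Give charge $47$ to each black vertex and $-34$ to each white vertex. By transfers between adjacent vertices, and between vertices and their faces, we can reach the following charges.
\begin{center}
\begin{tabular}{ccccccc}
lone&normal leaf&loose leaf&open&closed&branch&hub\\
$3$&$-11$&$13$&$13$&$37$&$75$&$24$
\end{tabular}

\medskip
\begin{tabular}{cccc}
F- or H-face&all white&T- or O-face&Q-face with $4,5,6$ black vertices\\
$14$&$28$&$-14$&$-14,\ -28,\ -56$
\end{tabular}
\end{center}
All other vertices and faces have charge $0$.
\end{prop}

\begin{proof}
Each black vertex gives $116/3$ to a private neighbor and $44/3$ to each shared neighbor. Next consider three consecutive vertices of a face. The middle one gives the face $14/3$ if the colors are WWW, $7/3$ if they are BBW or WBB, $-14/3$ if they are BWB, and $-28/3$ if they are BBB. Adding these amounts gives the tables.
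\end{proof}

The \emph{density} of $\code$ is $\limsup_{n\to\infty}|\code\cap V_n|/|V_n|$, where $V_n$ is the ball of radius $n$ about a fixed vertex. Suppose that further transfers, of bounded size and range, make every charge nonnegative. Only $O(n)$ charge crosses the boundary of $V_n$, so $81|\code\cap V_n|-34|V_n|\ge-O(n)$. Since $|V_n|$ grows quadratically, the density is then at least $34/81$.

In Section~2 we give six rules for such transfers, state five structural lemmas, and verify the rules in seven claims. The lemmas are proved in Section~3.

\section{Main Result}

\begin{theorem}\label{main}
Every identifying code of the infinite hexagonal grid has density at least $34/81$.
\end{theorem}

After Proposition~\ref{first} there are two main deficits. A T-face lacks $5$ once each of its black vertices has given it $3$, and a certain kind of 3-cluster lacks $9$. We find a sponsor next to each T-face. A leaf of a deficient 3-cluster that gets no help nearby sends a request along a row of faces, and we follow the row until some vertex can pay.

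We use the coordinates of Fig.~1. The vertex $(i,j)$ is adjacent to $(i\pm1,j)$, and to $(i,j+1)$ when $i+j$ is even. For $i+j$ even, $[i,j]$ is the face $\{i,i+1,i+2\}\times\{j,j+1\}$. We apply automorphisms, including reflections, freely.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.8cm]
\foreach \j in {-3,...,3}{\foreach \i in {-4,...,7}{
 \pgfmathtruncatemacro{\p}{mod(\i+\j+20,2)}
 \pgfmathsetmacro{\s}{0.25-0.5*\p}
 \ifnum\i<7 \draw[gray] (\i,{1.5*\j+(\s)})--({\i+1},{1.5*\j-(\s)});\fi
 \ifnum\p=0 \ifnum\j<3 \draw[gray] (\i,{1.5*\j+0.25})--(\i,{1.5*\j+1.25});\fi\fi}}
\foreach \j in {-3,...,3}{\foreach \i in {-4,...,7}{
 \pgfmathsetmacro{\s}{0.25-0.5*mod(\i+\j+20,2)}
 \node[fill=white,inner sep=1pt] at (\i,{1.5*\j+(\s)}) {\tiny$\i,\j$};}}
\end{tikzpicture}

Fig.~1: Coordinates.
\end{figure}

\paragraph{Leaves.}
The \emph{front} of a leaf is its face that avoids its black neighbor. The \emph{link} of a normal leaf is its shared neighbor. A normal leaf is in \emph{standard position} if it is $(1,0)$, with black neighbor $(0,0)$, private neighbor $(1,-1)$, and link $(2,0)$. It is then
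\begin{itemize}\itemsep0pt
\item \emph{forward} if $(3,0)$ is black and $(2,1)$ is white;
\item a \emph{hub leaf} if $(3,0)$ and $(2,1)$ are black;
\item an \emph{F-leaf} if $(3,0)$ and $(3,-1)$ are white, so that its front is an F-face;
\item \emph{flat} if $(3,0)$ is white and $(3,-1)$ is black.
\end{itemize}
A flat leaf is \emph{strong} if $(-1,-1)$ is black.

A closed vertex $c$ with white neighbor $s$ \emph{turns toward} a face through $cs$ if both neighbors of $s$ on that face are black. It turns toward both such faces if $s$ is a hub, and toward one otherwise.

Let a leaf have a neighbor $c$ of degree 2. Its \emph{side face} contains it, $c$, and the white neighbor of $c$. The leaf is \emph{bright} if this is an H-face, \emph{dim} if $c$ turns toward this face, and \emph{dull} otherwise. A dull normal leaf with $c$ open is \emph{thin}. In standard position this means that $(-1,0)$ and $(2,1)$ are black and $(0,1)$ is private. A 3-cluster with two thin leaves is \emph{weak}, and so are its leaves. It has charge $-9$.

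\paragraph{Rings and sponsors.}
A \emph{ring} is a T-face or an O-face. A \emph{single} of a face is a black vertex whose two neighbors on the face are white. The \emph{ends} of an O-face are the ends of its black path on three vertices. Two rings through a lone vertex have a hub in common.

A C-face is \emph{linked} if both ends of its black edge have a shared neighbor on the face. One of these ends is then closed. The \emph{keeper} of the face is the end next to the white edge if that end is closed, and the other end otherwise.

A \emph{corner} of a ring is a placement of it as $[-1,-1]$ in which $(1,-1)$ is a lone single and $x=(3,-1)$ is black. Its \emph{link} is $(2,-1)$. It is \emph{odd} if $(0,1)$, $(1,1)$, and $(2,0)$ are white. Put $y=(3,0)$ and $z=(2,1)$. The \emph{donor} of an odd corner is as follows.
\begin{center}
\begin{tabular}{ll}
$y$ black, $z$ white:& the black vertex $(0,0)$ of the F-face $[0,0]$;\\
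$y$ and $z$ black:& the keeper of $[1,-1]$;\\
$y$ white, $(4,0)$ black:& $z$, which is a strong leaf;\\
$y$ and $(4,0)$ white:& $x$, which is a normal leaf.
\end{tabular}
\end{center}

The \emph{sponsor} of a ring is a hub on it, chosen to lie on as many rings as possible. If there is none, it is a loose single. If there is none of these either, then an O-face has no sponsor unless both its ends are normal leaves other than F-leaves. Every remaining ring takes a sponsor of the first available kind:
\begin{enumerate}\itemsep0pt
\item[(S1)] a single that lies on an F-face;
\item[(S2)] the donor of an odd corner whose link is not a hub;
\item[(S3)] a hub that is the link of an odd corner;
\item[(S4)] a hub adjacent to a single.
\end{enumerate}
Ties are broken arbitrarily. There is one exception in (S2). Suppose that the donor is $x$, that it lies in a 3-cluster with open center, that $(3,-2)$ is white, and that $(3,-3)$ is black. Then $(1,-2)$ is a strong leaf, and it sponsors the ring as a \emph{substitute} for $x$.

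A hub is \emph{exhausted} if it sponsors three rings that do not contain it.

\paragraph{Requests.}
Let $\ell$ be a flat weak leaf in standard position. It is \emph{facing} if $(2,-2)$ is white. In that case $(3,-1)$ is a flat leaf, and $(4,-1)$ and $(4,0)$ are black.

The rules will let $\ell$ make a \emph{request} only when $(4,0)$ is black, $(5,-1)$ is white, and either $\ell$ is facing or $(3,-1)$ is lone. The first applicable step below says who pays it.
\begin{enumerate}\itemsep0pt
\item[(R1)] If $(3,1)$ and $(4,1)$ are black, the leaf $(2,1)$ pays.
\item[(R2)] If one of them is black, the keeper of $[2,0]$ pays. When the black one is $(4,1)$, the lone vertex $(2,1)$ contributes $3$ of the amount.
\item[(R3)] Suppose $(5,0)$ is black. If $\ell$ is facing, the closed vertex $(4,-1)$ pays. If not, the leaf $(4,0)$ pays if it is loose. Otherwise $(3,2)$ pays if $(5,2)$ is white, and $(4,2)$ pays if $(5,2)$ is black.
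\item[(R4)] Now $(2,1)$ and $(4,0)$ are lone, so $[1,1]$ and $[4,0]$ are rings. If $[1,1]$ is an O-face, its end $(1,2)$ pays. Otherwise, if $[4,0]$ is an O-face, its end $(6,0)$ pays, except that the keeper $(4,-1)$ of $[3,-1]$ pays when $\ell$ is facing and $(6,-1)$ is black.
\end{enumerate}
Otherwise both rings are T-faces. Change coordinates so that $(2,1),(1,2),(3,2)$ become $(-1,-1)$, $(0,0)$, $(1,-1)$. The two faces become $T=[-1,-1]$ and $T'=[-1,-3]$, with singles $(0,0),(\pm1,-1)$ and $(0,-3),(\pm1,-2)$. We call two T-faces so placed \emph{twins}, and $(0,0)$ the \emph{apex} of $T$. The reflection $(i,j)\mapsto(i,-3-j)$ exchanges them. Now $\ell=(-3,-1)$. The vertices $(-2,0)$, $(-2,-1)$, $(-4,-1)$ and their reflections are white.
\begin{enumerate}
\item[(R5)] If $(1,-1)$ is loose, it pays. Otherwise, if $(1,-2)$ is loose, it pays.
\end{enumerate}
If both are lone, then $x=(3,-1)$ and $(3,-2)$ are black, and we \emph{ask} $T$:
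\begin{enumerate}\itemsep0pt
\item[(A1)] If $(4,-1)$ is black, then $x$ pays if $(4,-2)$ is black, and the keeper of $[2,-2]$ pays if not.
\item[(A2)] If $x$ is loose, it pays. Otherwise, if the apex is loose, it pays.
\item[(A3)] If $(1,1)$ is white, then the hub $(1,0)$ pays if $(2,0)$ is black, and the donor of the odd corner at $(1,-1)$ pays if not.
\item[(A4)] If $(-1,1)$ is white, the donor of the odd corner at $(-1,-1)$ pays.
\item[(A5)] Otherwise the hub $(0,1)$ pays.
\end{enumerate}
Since $(\pm4,-1)$ are white in (A3) and (A4), the donors there are of the first three kinds. We make three amendments.

First, suppose a keeper is to pay in (R4), (A3), or (A4). In the coordinates of the relevant corner it is $y=(3,0)$, and $x$ is a flat leaf with private neighbor $(4,-1)$. The keeper \emph{defers} if its cluster is $\{x,y,(4,0)\}$, the vertex $(5,0)$ is private, and $(7,-1),(7,0),(9,0)$ are black. Then $(5,-1)$ is private to $(6,-1)$. If moreover $(6,-2)$ is white and $(5,-2)$ is black, the keeper \emph{refuses}. Otherwise $(6,-1)$, which is open or an F-leaf, pays for it. A refusal makes $(4,-2)$ shared whenever $(3,-2)$ is black, so it happens only in (A3).

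Second, suppose $T$ reaches (A5). If $\ell$ is facing, the hub pays $4$, or only $3$ if it is exhausted. It pays just once to a cluster, even if both leaves reach it. We call this a \emph{grant}. If $\ell$ is not facing, the hub declines.

Third, if a keeper refuses or the hub declines, we ask $T'$, using the reflected steps (A1)--(A5). This time a hub reached in (A5) pays in full. If the keeper for $T'$ refuses, then $x$ is not normal, so it was the hub $(0,1)$ that had declined, and it now pays in full. These two kinds of payment by a hub are \emph{reliefs}, for $T'$ and for $T$ respectively.

\paragraph{Needy clusters.}
A weak hub leaf is \emph{strained} in either of two cases.
\begin{itemize}\itemsep0pt
\item All three neighbors of its link are weak leaves.
\item It is $(1,1)$, with black neighbor $(2,1)$, for twins in which $(0,0),(1,-1),(1,-2)$ are lone, the vertex $(-1,1)$ is lone or is a weak leaf with black neighbor $(-1,2)$, and asking $T'$ would lead to a keeper that refuses.
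\end{itemize}
A weak cluster is \emph{needy} if one leaf is flat and the other is flat or strained. With a leaf in standard position, $(0,-1)$ is private to $u=(0,-2)$. We call $u$ the \emph{target} of the needy cluster. A target is never a flat leaf.

\bigskip\noindent{\bf Discharging Rules}
\begin{enumerate}
\item Each F-face gives $14$ to its black vertex. Each bright leaf gets $14$ from its side face. Each ring gets $3$ from each single and $5$ from its sponsor.

\item The link of a weak hub leaf gives its cluster $9$, or $6$ if the leaf is strained. If two weak leaves have the same link and the same front, then the vertex of the front opposite the link is private, and its black neighbor gives $1$ to the link.

\item Let $\ell$ be a flat leaf of a needy cluster, in standard position.
\begin{enumerate}
\item Suppose $\ell$ is facing and $(1,-2)$ is black. Put $p=(3,-1)$. If $p$ is strong, it pays $6$. Otherwise $p$ pays $4$ if $(5,-1)$ is black, and $\ell$ requests $4$ if $(5,-1)$ is white.
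\item If $(1,-2)$ and $(2,-2)$ are black, then $(2,-2)$ makes a \emph{side payment} of $4$.
\item If $(1,-2)$ is white and $(2,-2)$ is black, use the first of the following that applies, if any.
\begin{enumerate}
\item[(i)] If $(4,-1)$ is white and $(5,-1)$ is private to the center of a needy cluster, then $\ell$ requests $4$, or $5$ if the other leaf of its own cluster got a grant of $3$.
\item[(ii)] If the other leaf got a grant of $3$ and $u$ sponsors $[2,-2]$, then $\ell$ requests $1$.
\item[(iii)] Suppose the other leaf is strained, $(-3,0)$ is lone, and $u$ or $(1,-2)$ sponsors $[2,-2]$. If this ring is a T-face, then $\ell$ requests $3$. If it is an O-face, its end $(3,-1)$ pays $3$.
\end{enumerate}
\end{enumerate}

\item If a needy cluster has received less than $9$, its target pays the difference, called the \emph{balance}.

\item Suppose a 3-cluster has a thin leaf in standard position, and its other leaf $(-1,0)$ is a target with private neighbor $(-2,0)$. By Lemma~\ref{strained}, the weak leaf $(-3,1)$ is facing, with $p=(-1,2)$. Put $r=(1,2)$ and $w=(2,1)$. The 3-cluster receives $5$: from $p$ if $r$ is white; as $2$ from $r$ and $3$ from $w$ if $r$ is a normal leaf; and from $r$ otherwise.

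If both leaves of some 3-cluster pay as $p$ here, then the two vertices $w$ are the leaves of another 3-cluster, which gives it a \emph{refund} of $5$.

\item Some payments are passed on.
\begin{enumerate}
\item Suppose a strong leaf in standard position has $(-1,0)$ black. Of what it owes as $p$, sponsor, or donor, it pays at most $2$, and its \emph{helper} $(-1,-1)$ pays the rest. If it is the donor $z$ for a request and the helper is a normal leaf, the lone vertex $x$ first contributes $3$.
\item If a lone vertex lies on two rings, their common hub repays it $3$. If a lone vertex on a ring owes $3$ under (R2) or rule 5, then $(3,1)$ or $(2,0)$, respectively, is a hub and pays instead.
\item The link of a hub leaf pays its balance and, unless the leaf is weak, anything else the leaf owes. If a target is a thin hub leaf, its link also makes any side payment that a normal leaf owes to the same needy cluster.
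\item Suppose the center of a 3-cluster is adjacent to a hub. The hub pays what the center owes and any balance owed by a forward leaf of the cluster. If the cluster lies on an O-face, the hub also pays whatever each flat leaf owes beyond $4$.
\end{enumerate}
\end{enumerate}

We use the following five lemmas.

\begin{lemma}\label{sponsor}
Every ring that reaches (S1)--(S4) gets a sponsor. In a 3-cluster with open center, a forward leaf is not a sponsor if its link lies on its side face, or if both leaves are forward and both links lie on the G-face of the cluster.
\end{lemma}

\begin{lemma}\label{exhausted}
Let a flat weak leaf be in standard position, and let $(0,2)$ be an exhausted hub. Then $(2,1),(1,2),(3,2)$ are lone, $(4,0),(5,1),(3,3),(4,3)$ are black, and $(4,1),(2,3)$ are white.
\end{lemma}

\begin{lemma}\label{strained}
Let a strained leaf be in standard position. Then one of the following holds.
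\begin{enumerate}\itemsep0pt
\item[(a)] $(3,0)$ is a weak leaf, $(2,-2)$ is white, and $(3,-2)$ is black.
\item[(b)] $(3,0)$ and $(-1,2)$ are lone, $(2,-2)$ is black, $(-2,3)$ is white, and $(-4,3)$ is a normal leaf with link $(-4,2)$ and black neighbor $(-5,3)$.
\end{enumerate}
\end{lemma}

These lemmas show that the requests are well defined. In (ii) and (iii) the face $[2,-2]$ is a T-face with no hub and no loose single, so $(3,-1)$ is lone and $(5,-1)$ is white. The last alternative of (R3) is reached only in (iii). There, by Lemma~\ref{strained}(b), the payer is either the lone vertex of the F-face $[3,1]$ or a hub. The same lemma shows that a request of type (iii) is paid no later than (A1) for $T$.

\begin{lemma}\label{load}
Let $T,T'$ be twins, and suppose $T$ is asked and passes (A1). Then $T$ has no other twin, and the following hold.
\begin{enumerate}\itemsep0pt
\item[(a)] The requests paid in (A2)--(A4) for $T$ total at most $9$. If $T$ contains a hub, they total at most $5$, or at most $8$ when the keeper for $T'$ refuses.
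\item[(b)] A keeper is asked at most once in (A3) and (A4). A loose $x$ or a strong donor $z$ is asked for at most $8$. If $z$ is asked for more than $4$, then $(4,-2)$ is private to $(3,-2)$.
\item[(c)] The reliefs for $T$ are at most one of amount $4$ (\emph{large}), or else at most two of amount $1$ (\emph{small}). For a large relief, $x$ is lone, $(-3,0)$ has degree 2, and the keeper for $T'$ refuses. For a small relief, $(-3,-1)$ is lone, $[-5,-1]$ is a T-face, and $(-3,-2)$ made the request.
\end{enumerate}
In (c) the coordinates are those of the request concerned.
\end{lemma}

\begin{lemma}\label{other}
Let $T,T'$ be twins in which $(1,-1)$, $(1,-2)$, $x$, and $(4,0)$ are lone. If $(3,1)$ is black and $(4,-2)$ is private to $(3,-2)$, then $(4,1)$ does not sponsor $[3,-1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Every T-face ends with charge $0$, and every needy cluster receives at least $9$. We count O-faces and Q-faces with the cluster containing their long black path.

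At least one of $(\pm1,-2)$ is black, and a leaf of a needy cluster on such a side obtains at least $3$. So a balance is at most $6$. It is at most $5$ unless the private neighbor of the target lies with the target on an H-face. If the target is open, the balance is at most $2$ unless both leaves reach a grant.

\begin{claim}\label{normal}
Apart from refunds, normal leaves pay as follows.
\begin{enumerate}\itemsep0pt
\item[(a)] An F-leaf pays at most $8$ in (R4) and at most $6$ otherwise. A hub leaf that is not weak pays nothing.
\item[(b)] A flat leaf that is not strong pays either $4$ or $9$ as $p$, or at most $3$ as an end of an O-face. It pays nothing if its link lies on its side face, and it pays $9$ only if it is bright. A strong leaf owes at most $13$. If it has a helper, it pays at most $2$, plus at most $3$ if it lies on an O-face.
\item[(c)] A forward leaf pays at most $10$, plus one side payment if its link lies with it on a G-face. If its neighbor has degree 2, then apart from the side payment and the balance it pays at most $5$, or at most $9$ if its link lies with it on a Q-face.
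\end{enumerate}
\end{claim}

\begin{proof}
(a) An end of an O-face pays in (R4) either for one request or for two facing leaves. An F-leaf may also pay as a target, for a deferring keeper, or as a helper. The surroundings of its private neighbor allow only one of these. The statement on hub leaves is rule 6(c).

(b) Put the leaf in standard position and let $o=(3,-1)$. If the leaf is $p$, then $o$ is a weak leaf with private neighbor $(2,-1)$. If it is a substitute, then $o$ is lone and $[3,-1]$ is a ring without a hub. If it is a donor, then $[2,-2]$ is a ring. If it pays in (R4) or in rule 3(c)(iii), then $(3,0)$ is private to $o$, whose black neighbor is closed or open, respectively. In (R4) the request then has type (ii) or (iii).

So the only possible overlap is a payment of at most $3$ in (R4) together with sponsoring an O-face. A donor for a T-face owes at most $5+8$ by Lemma~\ref{load}.

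(c) Put the leaf in standard position and let $t=(3,0)$. As a sponsor it pays $5$; then $t$ is lone and $[3,-1]$ is a ring without a hub. Each of the following duties excludes sponsoring.
\begin{itemize}\itemsep0pt
\item It pays at most $4$ in (R1). Here $t$ is a weak leaf, and $[0,0]$ is a Q-face with two shared vertices.
\item It pays $2$ as $r$. Here $[0,0]$ is a G-face, and $[3,-1]$ contains a hub if it is a ring.
\item It is a helper across the Q-face $[0,0]$, which then has a private vertex. Either $t$ is not lone, or $t$ is the vertex $x$ of a corner and $[3,-1]$ is not a ring. The leaf pays at most $4$. Indeed, for a request, normality of the helper makes $(5,-1)$ white and $(4,-2)$ black in the coordinates of the corner. Lemma~\ref{load}(b) then leaves it at most $5+4-2-3$.
\item It pays $1$ in rule 2. Here $t$ has a private neighbor, and the leaf is not a target.
\item It pays $3$ as a helper across the face containing its private neighbor. The leaf is not a target. This happens only when it helps a substitute and, in the coordinates of that corner, $(4,-2)$ is white. Then $(5,-1)$ is black, so the corner at $t=(5,-3)$ is not odd.
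\end{itemize}
The first three duties exclude each other. The last excludes the others if the neighbor has degree 2. If the leaf is a sponsor, rule 3(c) keeps its balance at most $5$.

Finally, suppose the leaf pays in (A1). Then $t$ is lone and $[0,0]$ is a Q-face with two shared vertices, so the first four duties are excluded. The request was paid by the first twin asked, and it is at most $4$ by Lemma~\ref{exhausted}. If the leaf is also the target of a needy cluster $K$, then the leaf of $K$ on that side is strained or satisfies rule 3(c)(i). So the balance is at most $1$, and the total is at most $5+4+1$.
\end{proof}

\begin{claim}\label{loose}
The payments of a loose leaf can be assigned to its faces as follows. The front gets at most $17$. It gets at most $11$ if it is a ring with a hub, and at most $8$ if it is not a ring. Another face gets at most $11$, $8$, or $5$ if it is a Q-, O-, or G-face, and nothing otherwise.

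In a 3-cluster on an O-face, a loose leaf pays at most $11$, and at most $8$ if it is dull. In any other 3-cluster, a dull loose leaf pays at most $15$.
\end{claim}

\begin{proof}
A Q-face is assigned payments as a helper, in (R1), or in (A1). An O-face is assigned (R4). A G-face is assigned a side payment or a payment as $r$. On each face these duties exclude each other.

If the front is not a ring, the remaining duties are as $x$ in (A2), in (R3), or as $w$. The last has a C-face as front, unlike the others. The first two together would make $[-1,-1]$ or $[2,2]$ a T-face in the coordinates of (R3). But $\ell$ is normal, and $(2,3)$ is white by Lemmas~\ref{exhausted} and~\ref{strained}.

If the front is a ring, the leaf pays $3$, perhaps $5$ if the ring has no hub, and requests in (R5) or as the apex in (A2). Lemma~\ref{load} bounds the latter and shows that the two steps exclude each other.

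In (R5), a leaf $(1,-1)$ of $T$ could serve two twins, $[-1,-3]$ and $[2,0]$. A request with $T$ as its first face makes $(-2,0)$ private to the center of the requesting cluster, so there is at most one. The black vertex $(2,-1)$ has a second black neighbor, so one of the two twins has its own loose leaf. Hence there is at most one other request. An amount $5$ for the first excludes the second, so the total is at most $9$. If $T$ contains a hub, only one twin is served and the total is at most $8$.

Now let the leaf lie in a 3-cluster on an O-face. If its front is a ring, then the front contains a hub of the O-face, which excludes (R4). If the leaf is also dull, the front has two hubs and no request reaches it. If the front is not a ring, a payment in (R4) puts a private vertex on its white edge. This leaves only the duty as $w$, and then the request is not from a facing leaf. The total is at most $5+3$.

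For a dull leaf of any other 3-cluster, a front that is a ring contains a hub. So the total is at most $11+4$, unless the leaf is $r$ and its front is a ring. In that case the thin leaf of rule 5 occupies the position $(-3,-1)$ for this ring and makes no request. The total is then at most $3+4+5$.
\end{proof}

\begin{claim}\label{two}
An open vertex pays at most $6$. If it pays anything, every adjacent leaf is bright.

On a given face, a keeper pays at most $5$ in all as sponsor, in (R2), and in (A1). It pays for at most one further request, and only if it does not turn toward the face and the other end of the black edge is a flat leaf.
\end{claim}

\begin{proof}
An open vertex pays as a target, for a deferring keeper, in rule 2, or as the helper of a substitute. The surroundings of its private neighbor allow only one of these, and in each case the side face of an adjacent leaf has four white vertices.

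The only ring a keeper can sponsor from a given face lies across the edge joining the single to the white edge. In (R2) that face is not a ring. In (A1) it is $[1,-3]$, which contains the hub $(1,-3)$ if it is a ring. Step (R2) costs at most $4+1$. Step (A1) serves one request and excludes (R2). The last assertion follows from (R4) and Lemma~\ref{load}(b).
\end{proof}

\begin{claim}
Every lone vertex ends with nonnegative charge.
\end{claim}

\begin{proof}
A lone vertex may be asked to contribute $3$ in three ways. In (R2) it lies on the side face of a weak leaf and on a linked C-face. In rule 5 it lies on the side face of a thin leaf that is not weak and on a face BWBWWW. In rule 6(a) it lies on a linked C-face and two faces BWBWWW. Since it has only three faces, it is asked at most once. By rule 6(b), its initial $3$ covers this and its rings.

Its other payments belong to F-faces, each of which gave it $14$. If it lies on one ring, an F-face costs at most $5+9$ by Lemma~\ref{load}, or $5+3$ in (R3). If it lies on two rings, it sponsors neither. Place them as $[-1,-1]$ and $[0,0]$, with the lone vertex at $(0,0)$. A refusal by the keeper for the twin of the first makes $(5,-1)$ black, while one for the twin of the second makes it white. So the cost is at most $8+5$.
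\end{proof}

\begin{claim}
Every 3-cluster, together with its O-face if it has one, ends with nonnegative charge.
\end{claim}

\begin{proof}
The \emph{gain} of a leaf is its income from rule 1, plus $24$ if it is loose, minus its payments and the payments of the center on its side face. Without the gains, the cluster has $-9$ if its center is open and $15$ if it is closed. An O-face adds $-11$, or $-6$ if it has a sponsor. Call a normal leaf \emph{outer} if its link lies on its side face, and \emph{inner} otherwise. A cluster that gives a refund has two outer leaves, which owe nothing else.

\smallskip\emph{Case 1: open center, no O-face.}
A loose leaf gains at least $9$, and at least $16$ if it is bright. Normal leaves that are not weak gain at least $0$. By Claim~\ref{two} we may assume both leaves are normal.

Suppose the cluster is weak. If it is needy, it pays nothing. Otherwise it has an F-leaf or receives at least $9$ from hubs. An F-leaf pays at most $5$. A payment in rule 2 requires one hub leaf and a second leaf that is not flat, so the cluster has at least $12$ from them. If it gives a refund, it has received $18$ by Lemma~\ref{strained}.

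Suppose one leaf is thin and the other is bright. An outer bright leaf is not a sponsor, so it pays at most $5$, or nothing if there is a refund. Apart from a side payment, an inner leaf pays at most $5$, or else it is a target, pays at most $10$, and rule 5 brings in $5$. If it owes a side payment, the thin leaf is a target. That leaf is then an F-leaf with gain at least $8$, or a hub leaf whose link makes the payment.

Suppose both leaves are bright, so that $19$ is available. Two outer leaves and the center cost at most $5+5+6$, including any refund. Two inner leaves pay only balances, by Lemma~\ref{sponsor}, so the cost is at most $6+6+6$. An outer and an inner leaf cost at most $5+14$. In this last case the center pays nothing. A needy cluster with the center as target gets $6$ on the side of the outer leaf, from a hub or a strong leaf, and at least $3$ on the other side.

\smallskip\emph{Case 2: closed center, no O-face.}
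With a refund, the cost is at most $5+5+5$. Assume there is none. If the center is adjacent to a hub, then by rule 6(d) each leaf gains at least $-5$, apart from at most one side payment. This suffices.

Otherwise exactly one leaf is dim. Its gain is at least $-15$ if it is outer and forward, at least $-9$ if it is inner, and at least $-4$ in all other cases. The other leaf gains at least $0$ unless it is normal and dull, so assume that it is.

If the dim leaf is a target, it is outer, and the leaf of the needy cluster on the side of the dull leaf cannot be flat. So Lemma~\ref{strained}(b) applies. By rule 3(c), the balance is at most $3$, and it is $0$ if the dim leaf is a sponsor. Thus the dim leaf gains at least $-10$. This suffices unless the center pays the further request of Claim~\ref{two}.

In that event the dull leaf is flat, so the dim leaf makes no side payment and pays nothing in rule 2. If the dim leaf were outer and were a sponsor or a target, the center would have deferred. Hence the two gains are at least $-10$ and $-5$.

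\smallskip\emph{Case 3: an O-face.}
Every normal leaf is inner. Suppose the center is open, so that we start from $-20$. Normal leaves are bright and gain at least $5$. A loose leaf gains at least $16$, and at least $27$ if it is bright. So we may assume both leaves are normal, which gives $8$ before payments.

Suppose one is an F-leaf. If it pays nothing in (R4), it keeps at least $8$ of its F-face, and $16\ge9+6$. If it pays in (R4), then the other end is $(3,2)$ or $(5,1)$ in the coordinates of that step. The vertex opposite this end on its front lies on a ring, and the link of the single is not a hub. So this end pays nothing, and $8\ge6$.

With no F-leaf there is a sponsor, so $13$ is available. If neither leaf pays as $p$, the cost is at most $3+3+6$. If a leaf pays as $p$, then a needy cluster with the center as target gets at least $4$ on that side without a request, so the balance is at most $2$. This covers a cost of $4+4+2$. If a leaf pays $9$, then the cluster of $w$ is not needy by Lemma~\ref{strained}, so the center is not a target. The cost is then at most $9+4$, or $9+9-5$ with the refund.

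Now suppose the center is closed, so that we start from $4$. If it is adjacent to a hub, flat leaves gain at least $-4$ and the others at least $0$. Two flat leaves guarantee a sponsor. If it is not adjacent to a hub, the dim leaf gains at least $-13$ if it is flat, and at least $0$ otherwise. The other leaf gains at least $5$, and at least $11$ if it is loose or an F-leaf. The only case left has a sponsor, and $4+5-13+5>0$.
\end{proof}

\begin{claim}
In a cluster with at least four vertices, possibly infinite, bounded local transfers make the charges of all vertices, O-faces, and Q-faces nonnegative.
\end{claim}

\begin{proof}
A Q-face takes $14$ for each edge that is the middle of a black path with four vertices on it. If an end of the edge is a branch vertex, that end pays; two branch vertices pay for one face each. Otherwise the other face at the edge pays if it is an H-face. If it is not, an end that turns toward it pays. An O-face takes $11$ from a closed end. If it has none, its ends are leaves at a branch vertex, and each pays $11/2$. Now these faces are nonnegative.

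A branch vertex has $25$ for each neighbor, and a neighbor that is not a leaf costs it at most $14$. By Claim~\ref{normal}, an adjacent normal leaf has charge at least $-25$. So does a loose leaf, by Claim~\ref{loose} and since (R4) excludes a ring as front. The only exception is a loose leaf on two Q-faces, which may have $-26$. Then the other two neighbors are not leaves. So the branch vertex covers its leaves.

An open vertex has at least $7$ left. Each payment of a closed vertex belongs to one of the two faces through its white neighbor. The bounds are as follows.
\begin{center}
\begin{tabular}{l|l}
face it turns toward&other face\\\hline
side face of a leaf: $5$&side face of a flat leaf: $10$\\
other face with a black path of two vertices: $14$&other C-face, or G-face: $5$\\
O-face: $11$, plus $8$ in (R4)&Q-face: $11$
\end{tabular}
\end{center}
A payment in (R4) implies that the white neighbor is not a hub and that there is no keeper's payment on the second face. The Q-face costs more than $7$ only if the second face is an O-face, by Lemma~\ref{load}(b). So a closed vertex also has at least $7$ left.

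It remains to consider a leaf $\ell$ with a neighbor $c$ of degree 2. The other black neighbor $t$ of $c$ is not a leaf.

Suppose $c$ is open. If $\ell$ is dull, then $c$ has $13$ and $\ell$ has at least $-13$. If $\ell$ is bright, it has at least $-7$ unless it makes a side payment. In that case it has at least $-11$, and $t$ is a target. Then $c$ does not pay for a deferring keeper, because there $t$ would be $(7,-1)$ and the black vertex $(9,0)$ would prevent it from being a target. Also $c$ lies on just one H-face, so its balance is at most $2$. Thus $c$ has at least $11$, unless it pays $3$ as a helper. In that case $t$ has no adjacent leaf and supplies the missing $1$.

Suppose $c$ is closed. If $\ell$ is not dim, it has at least $-13$, and $c$ pays at most $10+14$. If $\ell$ is dim, there are three possibilities.
\begin{itemize}\itemsep0pt
\item The leaf is loose. It has at least $-15$, and $c$ pays at most $5+14$.
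\item Its link lies on its side face. It has at least $-21$ and $c$ pays at most $5+11$, unless the second face costs $14$. In that case the private neighbor of $\ell$ lies on a Q-face, so $\ell$ is not a target and has at least $-16$.
\item Its private neighbor lies on its side face. That face costs nothing, and $\ell$ has at least $-24$. The pair is short, by $1$, only if $\ell$ is strong and the second face costs $14$. Then $t$ is the middle of five consecutive black vertices of a face and has degree 2. It has no adjacent leaf and supplies the missing $1$.
\end{itemize}
No vertex supplies more than $2$ in this way.
\end{proof}

\begin{claim}
Every hub $h$ pays at most $24$, net of its income from rule 2.
\end{claim}

\begin{proof}
The \emph{far face} of a neighbor of $h$ is its face that avoids $h$. Here \emph{center} means the center of a 3-cluster. We first record four facts.

\smallskip\emph{Leaves.}
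A weak neighbor costs at most $9$, plus possibly a balance of $3$. By rule 3(c), that balance is paid only if $h$ does not sponsor the far face of the other black vertex on the leaf's front. Another thin neighbor costs at most $5+4$. Any other normal leaf costs at most $6$, and at most $5$ if $h$ lies on its side face.

A positive balance requires that the front be BWBWWW, that its other black vertex be lone or loose, and that its vertex opposite $h$ be private to a leaf. Without a balance, a leaf that is not weak costs at most $4$, and at most $3$ if it is not thin.

\smallskip\emph{Faces.}
A grant belongs to a face BWBWWW at $h$ whose black vertices are a lone vertex and a lone or loose one. A payment in (R3) also belongs to a face BWBWWW. In that case $h$ has a lone neighbor on two such faces, and the second of them is the front of a normal leaf that is not a target. A face carries at most one of these payments. A contribution under the second sentence of rule 6(b) belongs to a C-face whose single lies on a ring through $h$.

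\smallskip\emph{Reliefs.}
Let $h=(0,1)$ pay a relief for the far face $T$ of $a=(0,0)$. If $T$ has no hub, we assign a large relief to $[0,0]$ and a small one to $[-2,0]$. By Lemma~\ref{load}(c), this is a C-face with single $a$, and it is not linked. With a large relief, $(-3,0)$ has degree 2. So $[-2,0]$ is not the front of a target, and it carries no payment for a leaf under rule 6(d).

If $T$ has a hub and reaches (A5), then $(1,0)$ lies on three rings, while $h$ does not. So $h$ does not sponsor the ring $[0,0]$.

\smallskip\emph{Centers.}
Let $c$ be a center adjacent to $h$, let $a$ be another neighbor of $h$, and let $S$ be the face through $c,h,a$. If $a$ is a normal leaf, rule 6(d) costs at most $5$ on $S$, and at most $2$ if the cluster of $c$ lies on an O-face. Otherwise,
\begin{equation}\tag{$*$}
\text{rule 6(d) on $S$, reliefs assigned to $S$, and sponsoring the far face of $a$ total at most $10$.}
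\end{equation}
To see this, note that $c$ pays on $S$ only in (R2), (R3), or (A1). This costs at most $5$, and the proof of Claim~\ref{two} shows that it excludes the sponsorship. A balance is at most $5$. Neither occurs together with a relief assigned to $S$.

There remains a strong leaf on an O-face. Place it at $z=(2,1)$, with $c=(3,1)$, $h=(4,1)$, and $a=(4,0)$. Its excess over $4$ is at most $9$. If the excess is more than $5$, Lemmas~\ref{load}(b) and~\ref{other} exclude the sponsorship. If a relief is assigned to $S$, then by Lemma~\ref{load}(c) the vertex $(1,-1)$ is lone, $(1,-2)$ is a normal leaf, and $(-1,-1)$ is not a normal leaf. So $z$ is not $p$, is not the donor for a request, and sponsors no O-face. Its excess is then at most $1$. This proves $(*)$.

\smallskip
We now distinguish cases by the number of rings through $h$. Step (A3) charges $h$ only when this number is two.

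\smallskip\emph{Three rings.} The cost is at most $3\cdot5+3\cdot3=24$.

\smallskip\emph{Two rings.}
The rings and their common black vertex cost at most $13$. Let $b,c$ be the neighbors of $h$ on the third face. If $b$ is lone, it is either the apex for payments in (A3), which total at most $8$, or the apex for a grant and reliefs. In the second case $h$ saves a sponsorship, so the net cost is at most $3$. A normal leaf costs at most $6$. Other neighbors cost nothing, apart from at most one contribution of $3$ when the third face is a C-face.

If $b$ costs more than $5$ in (A3), then in those coordinates $x$ is lone and $(3,-2)$ is a normal leaf. So the second ring $[1,-1]$ is a T-face, and $[1,-3]$ is not its twin. Hence $c$ is neither a normal leaf nor an apex in (A3). If $b$ and $c$ are both normal, neither has a balance. In every case the total is at most $13+11$.

\smallskip\emph{One ring.}
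Let $a,b$ be the neighbors on the ring, and let $c$ be the third. The ring and the reliefs for the far faces of $a$ and $b$ cost at most $5$, or $8$ if both have a large relief. Count the cost of $a$ or $b$ as a normal leaf with its face through $c$.

If $c$ is lone, its far face costs at most $5$ to sponsor. Each of its faces at $h$ costs at most $6$, and at most $4$ if $a$ and $b$ are lone. With (R3) the two faces cost at most $3+6+3$. The total is at most $22$.

If $c$ is a normal leaf, each of the two faces costs at most $3$, and its front costs nothing if $c$ has a balance. The total is at most $8+9+6$.

Otherwise each face costs at most $8$, unless it carries a payment for a leaf under rule 6(d). Then the two faces cost at most $10+8$ or $9+9$, and there is at most one large relief. The total is at most $8+16$ or $5+18$.

\smallskip\emph{No ring, and some neighbor is a center.}
If two neighbors are centers, the face between them costs at most $4$, in (R3). The rest costs at most $10+10$ by $(*)$, or $9+5+5$ if the third neighbor is a normal leaf.

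Suppose there is just one center. If no neighbor is a normal leaf, the total is at most $10+10+4$. Otherwise there is no grant. If the cluster is not on an O-face, it has at most one balance, and each other neighbor accounts for at most $9$; the total is at most $23$. If it is on an O-face, a normal neighbor accounts for at most $9+2$. The total is at most $11+11$ or $11+10+1$, or $11+5+4$ when a large relief is assigned to the face avoiding the center.

\smallskip\emph{No ring and no center.}
Suppose all three neighbors are lone. The cost is at most $15+3\cdot3$ if $h$ is exhausted, and $10+3\cdot4$ if not.

Suppose two are lone. Their sponsorships and the face between them cost at most $14$, and a balance of $3$ for a weak leaf replaces a sponsorship. If the third neighbor is not a normal leaf, reliefs add at most $8$. If it is, then there is at most one relief. Without a large relief we add at most $9+1$. With a large relief the leaf is $(1,1)$. If it is weak, it is strained. If it is thin but not weak, then $(4,0)$ is black, so $(3,1)$ is not a normal leaf owing a side payment. In all cases we add at most $6+4$.

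Suppose exactly one is lone. Its sponsorship and reliefs cost at most $9$. With at most one normal leaf, the rest costs at most $9+4$ or $12$, since a loose leaf is a single of only one face. With two normal leaves and a payment in (R3), neither leaf is thin and there is no relief, so the total is at most $5+6+12$. Otherwise the sponsorship and the two leaves cost at most $23$, which leaves room for one small relief.

If there is a large relief or there are two small ones, then neither leaf has a balance. Unless both leaves are weak, the total is at most $9+9+4$. If both are weak, a large relief makes one of them strained, which gives $9+9+6$. Two small reliefs give the leaves a common front, so rule 2 brings in $1$ against a cost of $25$.

Finally, suppose no neighbor is lone. Two normal leaves cost at most $12+9$. Three have no balances, and cost at most $9+9+4$ unless all are weak. Then all are strained, and they cost $18$.
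\end{proof}

Every vertex and face can therefore be given nonnegative charge by transfers of bounded size and range. As explained in Section~1, the density of $\code$ is at least $34/81$.
\end{proof}

\section{Structural Lemmas}

\begin{proof}[Proof of Lemma~\ref{sponsor}]
The ring has no hub and its singles are lone. The third neighbor of each single is shared, so each single gives a corner, and it gives two exactly when that neighbor is a hub.

In an O-face with normal ends, $(0,1)$ is private to $(0,0)$, so every corner is odd. In a T-face, a corner fails to be odd exactly when $(1,1)$ is black. Then $(1,1)$ gives a corner at $(0,0)$ that is not odd either, so the corners that are not odd come in pairs. If (S4) is unavailable, there are exactly three corners, and one of them is odd.

Now let the donor $x$ lie in a 3-cluster with open center $(4,-1)$. If its link lies on its side face, then $(4,-2)$ is private. So $(3,-2)$ is white, and its only possible black neighbor is $(3,-3)$. If both leaves are forward with links on the G-face, then $(3,-2)$ is the link of the leaf $(4,-2)$, and again $(3,-3)$ is black. In both cases a substitute replaces $x$.
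\end{proof}

\begin{proof}[Proof of Lemma~\ref{exhausted}]
The neighbors of $(0,2)$ are lone, and $(0,2)$ sponsors $[1,1]$ by (S3) or (S4). The vertex $(2,1)$ has two shared neighbors, so it is not a normal leaf. Hence $[1,1]$ is a T-face. Its singles are lone and lie on no F-face, and $(4,1)$ and $(2,3)$ are white.

Suppose $(5,2)$ is black. It gives a corner at $(3,2)$, which is odd because $(3,0)$ is white. Since (S2) is unavailable, $(4,2)$ is a hub and $(4,3)$ is black. Then neither corner at $(1,2)$ is odd, and $(4,2)$ takes precedence over $(0,2)$, a contradiction.

So $(5,2)$ is white and $(4,3)$ is black. Since $[2,0]$ and $[3,1]$ are not F-faces, $(4,0)$ and $(5,1)$ are black. Since $(0,3)$ is lone, $(1,3)$ is white, so the black neighbor of $(2,3)$ is $(3,3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{strained}]
Suppose all neighbors of $(2,0)$ are weak leaves. As $(1,1)$ is white, the black neighbor of $(2,1)$ is $(3,1)$, and $(4,1)$ is private to it. So $(4,0)$ is white and the black neighbor of $(3,0)$ is $(3,-1)$. The same holds by definition in the second kind of strain, when $(3,0)$ is a weak leaf. Now $(2,-1)$ is private to the center $(3,-1)$, so $(2,-2)$ is white. The other leaf $(4,-1)$ is thin, so $(3,-2)$ is black. This is (a).

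Otherwise $(3,0)$ is lone, so the black neighbor of $(2,-1)$ is $(2,-2)$. In the coordinates of the twins, the refusal makes $(4,-2)$ private to $(3,-2)$. It also makes $(6,-2)$ a normal leaf with link $(6,-1)$ and black neighbor $(7,-2)$. Since $(2,0)$ is private to $(2,1)$, the vertex $x$ is lone. Putting the leaf $(1,1)$ in standard position sends $x$, $(4,-2)$, $(6,-2)$, $(6,-1)$, $(7,-2)$ to $(-1,2)$, $(-2,3)$, $(-4,3)$, $(-4,2)$, $(-5,3)$. This is (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{load}]
The vertices $(\pm2,-1)$ and $(\pm4,-1)$ are white. A second twin would have $(3,0)$ or $(-3,0)$ as a single, and this would create a cluster with two vertices. So requests reach $T$ only from the leaves $(\pm3,-1)$, which we call \emph{own}, and $(\pm3,-2)$, which we call \emph{foreign}. A foreign request from the left arrives in one of two ways.
\begin{itemize}\itemsep0pt
\item[($\alpha$)] The hub for $T'$ declined. Then $(-3,-1)$ is lone, so there is no own request from the left.
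\item[($\beta$)] The keeper for $T'$ refused. Then $x$ is not a normal leaf, and $(3,-2)$ is a leaf with a closed neighbor and with private neighbor $(4,-2)$. So no request comes from the right.
\end{itemize}
Requests of type (iii) never pass (A1). For a request of amount $1$ or $5$, Lemma~\ref{exhausted} shows that its first face, if asked, pays in (A1), pays through a loose $x$, or reaches (A5) with its $x$ a normal leaf. So in case ($\beta$) there are at most two requests, each of amount $4$. Apart from ($\beta$) and its mirror image, at most one request comes from each side.

Consider a foreign request of type (i) from the left. Then $(-1,1)$ is a leaf of a needy cluster with center $(-2,1)$, and the apex is lone. If $(1,1)$ were black, this leaf would be strained. Because the apex is lone, the strain would be of the second kind, for these same twins with left and right exchanged. The refusing keeper would then be the black neighbor of the requesting leaf, which is open. This is impossible, so $(1,1)$ is white. Hence such a request never reaches (A5) for $T$, and there cannot be one from each side.

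(a) An own request of amount $5$ is paid in (A2)--(A4) only if $x$ is loose, and then nothing comes from the right. So the total is at most $5+4$. If $T$ contains a hub, requests come from one side only, which gives $5$, or $8$ in case ($\beta$).

(b) If $y$ is asked as a keeper, then $x$ is a normal leaf that is not weak. This excludes ($\beta$) from the left, and own requests and ($\alpha$) from the right. So at most one request arrives. If $x$ is loose, nothing comes from the right.

If $z$ is a strong donor, then $x$ is lone and $(1,1)$ is white. A request from the right is therefore foreign and of type (ii), so the total is at most $4+4$ or $5+1$. It exceeds $4$ only in case ($\beta$), or with a foreign request of amount $5$, or when $(3,-2)$ makes a request. In each case $(4,-2)$ is private to $(3,-2)$.

(c) A relief in case ($\alpha$) is for a request of type (ii). So it has amount $1$, and $[-5,-1]$ is the T-face named in that rule. Any other relief follows a refusal by the keeper for $T'$. It is for a foreign request by a facing leaf or an own request of type (i), and these exclude each other. It has amount $4$, and $(-3,0)$ has degree 2. The vertex $x$ is neither normal nor loose, so it is lone. Finally, a refusal for $T'$ is incompatible with $T'$ reaching (A5), so large and small reliefs do not occur together.
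\end{proof}

\begin{proof}[Proof of Lemma~\ref{other}]
Since $x$ is lone and $(4,-2)$ is white, $(5,-1)$ is black and $[3,-1]$ is a T-face. Suppose $(4,1)$ sponsors it. Then it has no hub, and its singles are lone and lie on no F-face. As $(5,-2)$ is white, $(6,-2)$ must be black. This gives a corner at $(5,-1)$, which is odd because $(2,-2)$ is white.

Since (S2) is unavailable, $(6,-1)$ is a hub, so $(7,-1)$ is black. As $(1,-1)$ is black too, neither corner at $(4,0)$ is odd. So $(6,-1)$ takes precedence over $(4,1)$, a contradiction.
\end{proof}

\end{document}
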